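\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\dens}{dens}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon

\title{Tower graphs, chromatic number, and degree-bounded classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class of graphs is degree-bounded if, among its members, large average degree forces a large complete bipartite subgraph.
Burling graphs show that triangle-free $n$-vertex graphs in such a class can have chromatic number of order $\log\log n$.
Recently, Tomon proved an upper bound of the form $\exp(O((\log n)^{1-b}))$, where $b>0$ depends on the class, and asked for the correct order of growth between these two bounds.
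We show that the upper bound has the right form: For every $\epsilon>0$ there is a degree-bounded class of triangle-free graphs in which the chromatic number reaches $\exp((\log n)^{1-\epsilon})$.
More precisely, for large $k$, if all $C_4$-free induced subgraphs are required to have average degree at most $k$, then the largest chromatic number of a triangle-free graph lies between $\exp((\log n)^{1-12/\sqrt{k}})$ and $\exp((\log n)^{1-1/k})$.
In particular, the polylogarithmic bounds known for string graphs, and for graphs excluding an induced tree or an induced subdivision, do not extend to degree-bounded classes.
The lower bound comes from a new construction based on a tower of random lifts.
\end{abstract}

\section{Tower graphs}

For integers $s\geq 1$ and $r\geq 2$ we define a random graph $G_{s,r}$, which we call a {\em tower graph}.
We regard $s$ as fixed and $r$ as sufficiently large.
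Asymptotic statements about the construction refer to $r\to\infty$, and their constants may depend on $s$.

Let $I_0:=\{1,\dots,r^s\}$.
An {\em interval} of {\em height} $h$ is a subset of $I_0$ of the form $\{ar^h+1,\dots,(a+1)r^h\}$ with $a$ an integer.
An interval of height $h\geq 1$ splits into $r$ intervals of height $h-1$, its {\em children}, which we order from left to right.
There are at most $2r^s$ intervals.

We start from the following graph $X_*$.
For each interval $I$, its vertices of {\em type} $I$ are the functions $I\to\{\pm1,\dots,\pm16\}$.
If $|I|>1$, such a function is adjacent to its restrictions to the children of $I$.
If $|I|=1$, the function $x$ is adjacent to $-x$.
There are no other edges.

An {\em $M$-lift} of a graph is obtained by replacing each vertex with a {\em fiber} of $M$ vertices, and each edge with a perfect matching between the two corresponding fibers.
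In a {\em random} $M$-lift, these matchings are uniform and independent.
The {\em projection} sends each fiber to the vertex it replaces.
Let $X$ be obtained from $X_*$ by successive lifts, and give each vertex the type of its projection.
Write $X^I$ for the set of vertices of type $I$, and $X\langle I\rangle$ for the subgraph induced by the vertices whose type is contained in $I$.
The graph $X$ inherits three properties from $X_*$.
\begin{itemize}
\item A vertex $x\in X^I$ has exactly one neighbor of type $J$ for each child $J$ of $I$.
Iterating, we get a vertex $x^J\in X^J$ for every interval $J\subseteq I$, with $x^I=x$.
The map $x\mapsto x^J$ is $32^{|I|-|J|}$-to-one and commutes with projections.
\item Each set $X^{\{i\}}$ induces a perfect matching. We call matched vertices {\em mates}.
\item The graph $X\langle I\rangle$ has maximum degree at most $\Delta_I:=32^{|I|}$.
\end{itemize}

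Next we build the tower. Set
$$
K:=\lceil\log_2 r\rceil+1,\quad L:=8s+5,\quad
\Gamma_I:=\Delta_I^{2s+1},\quad \Theta_I:=\Gamma_I^{8K+12},\quad M_I:=\Theta_I^{15L}.
$$
Note that $\log M_I=O(|I|\log r)$.
Let $X_0$ be a random $\Delta_{I_0}^{2r}$-lift of $X_*$.
Then go through the intervals $J\neq I_0$ in preorder, that is, depth first and from left to right, with each interval coming before its children.
At $J$, call the current graph $X_J^-$ and pass to a random $M_I$-lift $X_J^+$ of it, where $I$ is the parent of $J$.
The graph $X_0$ and the graphs that follow it are the {\em levels} of the tower.
For $i\in I_0$ we abbreviate $X^+_{\{i\}}$ to $X_i$.
The levels $X_0,X_1,\dots,X_{r^s}$ appear in this order, and $X_{r^s}$ is the last level.

A vertex of a level is {\em clean} if its projection to $X_0$ lies on no cycle of length at most $r$.
A cycle projects to a closed non-backtracking walk, so the clean vertices of each level induce a graph of girth greater than $r$.
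A {\em point} is a vertex of type $I_0$ in the last level.
For a point $v$, an interval $J$, and a level $X$, let $v^J_X$ be the projection of $v^J$ to $X$.

The vertices of $G_{s,r}$ are the points $v$ such that $v^J$ is clean for every interval $J$.
Two vertices $u$ and $v$ are adjacent if, for some $i\in I_0$,
$$
u^{\{i\}}_{X_i}\ \text{ and }\ v^{\{i\}}_{X_i}\ \text{ are mates.}
$$
We call $i$ the {\em label} of the edge $uv$.
Suppose that $I$ is an interval of height $h$ containing $i$, and that $X$ is a level not later than $X_i$.
Then $X\langle I\rangle$ contains the path
$$
u^I_X,\ \dots,\ u^{\{i\}}_X,\ v^{\{i\}}_X,\ \dots,\ v^I_X,
$$
which has length $2h+1$ and consists of clean vertices.
This is the {\em route} of $uv$ in $X\langle I\rangle$.
An edge has only one label, since two routes in $X_0$ would create a cycle of length at most $4s+2$ through clean vertices.

Random lifts were introduced by Amit and Linial~\cite{AL02}, and Bilu and Linial~\cite{BL06} iterated lifts to construct expanders.
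The edges of $G_{s,r}$ with a given label form a blow-up of a matching, and the blow-ups get finer as the label increases.
The idea of superimposing blown-up matchings at different scales comes from a bipartite construction of Tomon~\cite{T26}, which uses about $\log\log n$ independent matchings on nested partitions.
Tower graphs differ from it in two ways.
The parts used for different labels cross each other, so that each label shrinks stable sets by a constant factor.
Also, every edge with a later label has a route in each earlier level, which will let us use $(\log n)^{1-\epsilon}$ labels without creating $C_4$-free induced subgraphs of large degree.

\begin{theorem}\label{thm:chi}
With high probability, the tower graph $G=G_{s,r}$ is triangle free, has at most $2^{O(r^{s+1}\log r)}$ vertices, and satisfies
$$
|A|\,|B|\leq 2^{-r^s}|V(G)|^2
$$
for all $A,B\subseteq V(G)$, not necessarily disjoint, such that no edge has one end in $A$ and the other in $B$.
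Moreover, $G$ is non-empty, and so $\chi(G)\geq |V(G)|/\alpha(G)\geq 2^{r^s/2}$.
\end{theorem}

\begin{proof}
For each $h\in\{1,\dots,s\}$, there are $r^{s-h+1}$ intervals whose parent $I$ has height $h$, and $\log M_I=O(r^h\log r)$.
Also, $\log|V(X_0)|=O(r^{s+1})$.
Hence every level has at most $2^{O(r^{s+1}\log r)}$ vertices.

The routes in $X_0$ of the edges of a triangle would form a closed walk of odd length $6s+3\leq r$ through clean vertices.
Such a walk contains a cycle, so $G$ is triangle free.

Let $\Delta:=\Delta_{I_0}$ and fix a vertex of $X_0$.
At most $\Delta^\ell$ walks of length $\ell\leq r$ in $X_*$ start at its projection.
Revealing the lift of such a walk edge by edge, we see that it is a cycle with probability at most $1/(\Delta^{2r}-r)$.
Thus the vertex fails to be clean with probability at most $4\Delta^{-r}$.
As all preimages under a map $x\mapsto x^J$ have the same size, the expected proportion of points outside $V(G)$ is at most $8r^s\Delta^{-r}=o(1)$.
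So, with high probability, at least three quarters of the points are vertices of $G$.

For $A\subseteq X^J$ let $\dens(A):=|A|/|X^J|$.
Let $I$ be an interval with children $J_1,\dots,J_r$.
Say that $X$ is {\em $\eta$-uniform at $I$} if, for all choices of sets $A_\ell\subseteq X^{J_\ell}$,
$$
\dens\bigl(\{x\in X^I: x^{J_\ell}\in A_\ell\text{ for all }\ell\}\bigr)\leq\prod_{\ell=1}^r\dens(A_\ell)+\eta .
$$
By multilinearity, the same inequality then holds for $[0,1]$-valued functions in place of sets, with averages in place of densities.
The graph $X_*$ is $0$-uniform at $I$.

Suppose that $X$ is $\eta$-uniform at $I$, let $Y$ be a random lift of $X$, and put $N:=|Y^I|\geq 32^{|I|}$.
Fix sets $A_\ell\subseteq Y^{J_\ell}$, and let $\xi$ count the vertices $y\in Y^I$ with $y^{J_\ell}\in A_\ell$ for all $\ell$.
Apply the uniformity of $X$ to the functions recording the proportion of each fiber that lies in $A_\ell$.
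This gives $\mathbb{E}\xi\leq(\prod_\ell\dens(A_\ell)+\eta)N$.
Now reveal the $rN$ vertices $y^{J_\ell}$ one at a time.
Exchanging the partners of two vertices in a matching changes $\xi$ by at most $2$, so each step changes the conditional expectation of $\xi$ by at most $2$.
By Azuma's inequality,
$$
\mathbb{P}\bigl(\xi>\mathbb{E}\xi+4^{-|I|}N\bigr)\leq\exp\bigl(-16^{-|I|}N/(8r)\bigr).
$$
We have $|Y^{J_\ell}|=32^{-|I|(1-1/r)}N\leq 20^{-|I|}N$, so there are at most $\exp(20^{-|I|}rN)$ choices for the sets $A_\ell$.
Since $|I|\geq r$, the probability that $Y$ is not $(\eta+4^{-|I|})$-uniform at $I$ is at most
$$
\exp\bigl(-16^{-|I|}N/(16r)\bigr)\leq\exp\bigl(-2^r/(16r)\bigr).
$$
There are at most $2r^s$ lifts and $2r^s$ intervals.
Hence, with high probability, the last level is $\eta_I$-uniform at every interval $I$ of positive height, where $\eta_I:=2r^s4^{-|I|}\leq 2^{-|I|}/12$.

Finally, let $A$ and $B$ be as in the statement.
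Write $A^I:=\{v^I:v\in A\}$, define $B^I$ likewise, and put $p_I:=\dens(A^I)\dens(B^I)$.
We show by induction on the height that $p_I\leq 2^{-|I|-1}$.
If $I=\{i\}$, then no vertex of $A^I$ has its mate in $B^I$, because mates project to mates.
The two densities thus sum to at most $1$, and $p_I\leq 1/4$.
If $I$ has children $J_1,\dots,J_r$, then uniformity gives
$$
p_I\leq\prod_{\ell=1}^r p_{J_\ell}+3\eta_I\leq 2^{-|I|-r}+2^{-|I|-2}\leq 2^{-|I|-1}.
$$
The case $I=I_0$ proves the inequality, as there are at most $\frac43|V(G)|$ points.
The bound on $\alpha(G)$ follows by taking $A=B$.
\end{proof}

Random graphs give triangle-free graphs with a much larger chromatic number than this~\cite{E59}.
The interest of other constructions lies in the additional structure they have, and the prime example is that of Burling~\cite{Bur65}.
Burling graphs are intersection graphs of segments in the plane~\cite{segment}, and their blow-ups need not have stable sets of linear size~\cite{W15}.
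Felsner, Joret, Micek, Trotter, and Wiechert~\cite{FJMTW18} showed that they have a tree-decomposition and a path-decomposition whose bags pairwise share at most two vertices.
However, their chromatic number grows only like $\log\log n$, where $n$ is the number of vertices.
Tower graphs share an important structural property with Burling graphs while having a far larger chromatic number, as we show next.

\section{Application to degree-bounded classes}

A graph is {\em $K_{t,t}$-free} if it has no subgraph isomorphic to $K_{t,t}$, induced or not. Thus $C_4$-free means $K_{2,2}$-free.
A class of graphs closed under induced subgraphs is {\em degree-bounded} if there is a function $f$ such that its $K_{t,t}$-free members have average degree at most $f(t)$, for every $t$.
Following Tomon~\cite{T26}, let $\db(G)$ be the largest average degree of a $C_4$-free induced subgraph of $G$.
By results of McCarty~\cite{M21} and of Kwan, Letzter, Sudakov, and Tran~\cite{KLST20}, a hereditary class is degree-bounded if and only if $\db$ is bounded on it.
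See Du and McCarty~\cite{DM} for a survey.

Several central classes in the study of $\chi$-boundedness are degree-bounded.
They include the graphs excluding a fixed induced tree~\cite{KP94} and the graphs excluding all induced subdivisions of a fixed graph~\cite{KO04}, hence also string graphs and Burling graphs.
In all these cases, bounded clique number implies polylogarithmic chromatic number.
This is due to Fox and Pach~\cite{FP14} for string graphs, to Nguyen, Scott, and Seymour~\cite{NSSsub} for subdivisions, and to Bierbaumer and Buci\'c~\cite{BB26} for trees.

Du and McCarty~\cite[Problem 3.9]{DM} asked whether degree-boundedness alone forces triangle-free graphs to have chromatic number $n^{o(1)}$.
Tomon~\cite{T26} proved that it does: If $\db(G)$ and $\omega(G)$ are bounded, then $\chi(G)\leq\exp(O((\log n)^{1-b}))$ for some $b>0$ depending on these bounds.
He posed the problem of finding the correct order of growth between this and the lower bound $\Omega(\log\log n)$ given by Burling graphs.
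(The shift graphs of Erd\H{o}s and Hajnal~\cite{EH68} raise the lower bound to $\Omega(\log n)$. They are degree-bounded because their edges are covered by complete bipartite subgraphs with each vertex in at most two of them.)

Tomon also considered a bipartite version.
If a bipartite graph with sides of size $n$ has bounded $\db$ and edge density at most $1/2$, then its two sides have subsets $A$ and $B$ with no edge between them and $|A||B|\geq n^{2-o(1)}$.
He gave examples where $|A||B|=O(n^2/\log\log n)$ for all such pairs, and asked to close this gap as well.

In both problems, the loss turns out to be nearly polynomial.
Recall that the {\em double cover} of $G$ is the bipartite graph on $V(G)\times\{0,1\}$ in which $(u,0)$ and $(v,1)$ are adjacent whenever $uv\in E(G)$.

\begin{theorem}\label{thm:main}
For every $s\geq1$ there is $c>0$ such that, for all large $n$, there is a triangle-free graph $G$ with at most $n$ vertices that has the following properties, where
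$$
\rho:=\exp\left(c\Bigl(\frac{\log n}{\log\log n}\Bigr)^{1-\frac1{s+1}}\right).
$$
\begin{enumerate}
\item For every $t\geq1$, every $K_{t,t}$-free induced subgraph of $G$ or of its double cover has average degree at most $68s^2t$.\label{prop1}
\item If no edge joins $A\subseteq V(G)$ to $B\subseteq V(G)$, then $|A||B|\leq|V(G)|^2/\rho^2$.\label{prop2}
\item $\chi(G)\geq|V(G)|/\alpha(G)\geq\rho$.\label{prop3}
\end{enumerate}
\end{theorem}

Thus the induced subgraphs of these graphs form a degree-bounded class, even with a linear function $f$.
The double covers have edge density at most $1/\rho$, since neighborhoods in $G$ are stable, so property~\ref{prop2} applies to the bipartite problem.

We need one more fact about random lifts.
Call a graph {\em tree-like} if it has a set of vertices that meets every cycle and whose members are pairwise at distance greater than $4s+2$.

\begin{lemma}\label{lem:tree}
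With high probability, the following holds for every interval $I$ and every child $J$ of $I$.
If a subgraph of $X_J^+\langle I\rangle$ consists of clean vertices and has at most $\Theta_I$ vertices in each fiber over $X_J^-$, then it is tree-like.
\end{lemma}

\begin{proof}
Fix $I$ and $J$, condition on $X_J^-$, and write $\Theta:=\Theta_I$ and $M:=M_I=\Theta^{15L}$.
Suppose that $Z$ is a minimal subgraph violating the statement, and let $z:=|V(Z)|$.
Then $Z$ is connected, has minimum degree at least $2$, and is not a cycle.

Moreover, $Z$ has no path on $L=8s+5$ vertices that all have degree $2$ in $Z$.
Otherwise, delete these vertices, take a suitable set for the remaining graph, and add the middle vertex of the path to it.
The resulting set shows that $Z$ is tree-like.

This has two consequences.
First, suppressing the vertices of degree $2$ gives a multigraph with $z'$ vertices and $e'\geq 3z'/2$ edges, where $z\leq Le'$.
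Hence
$$
|E(Z)|-z=e'-z'\geq e'/3\geq z/(3L).
$$
Second, $Z$ has girth greater than $r$, so the non-backtracking walks of length $\lfloor r/2\rfloor$ from a fixed vertex have distinct ends.
They branch at least once in every $L$ steps, so $z\geq z_0:=2^{\lfloor r/(2L)\rfloor}$.

It follows that $Z$ contains a tree on $z\geq z_0$ vertices together with $f:=\lceil z/(3L)\rceil$ further edges between its vertices.
We bound the probability that such a configuration exists.
Choose a rooted plane tree on $z$ vertices, the image of its root in $X_J^+$, and a compatible homomorphism from the tree to $X_J^-\langle I\rangle$ that takes each value at most $\Theta$ times.
As $\Delta_I\leq\Theta$, there are at most $|V(X_J^+)|(4\Theta)^z$ choices.
At most $z\Theta^2$ pairs of tree vertices have adjacent images, so the further edges can be chosen in at most $(ez\Theta^2/f)^f\leq(9L\Theta^2)^z$ ways.

Reveal the unique lift of the tree, which we require to be injective, and then test the further edges one at a time.
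At most $\Theta$ edges of any matching are ever revealed, so each test succeeds with conditional probability at most $1/(M-\Theta)\leq 2/M$.
Since $(2/M)^f\leq 2^z\Theta^{-5z}$, the probability of failure for $I$ and $J$ is at most
$$
|V(X_J^+)|\sum_{z\geq z_0}\Bigl(\frac{72L}{\Theta^2}\Bigr)^z\leq 2^{O(r^{s+1}\log r)}\cdot 2^{-z_0}.
$$
As $z_0$ is exponential in $r$, the sum of these bounds over all $J$ is $o(1)$.
\end{proof}

The next proof rests on the following idea.
Consider a vertex of a $K_{t,t}$-free induced subgraph and follow it through the levels.
As long as it shares its image with many other vertices of the subgraph, it has few edges, since otherwise we find $K_{t,t}$.
Once these vertices stop being separated quickly by the lifts, Lemma~\ref{lem:tree} controls all the edges with later labels.
This leaves the labels in a single child interval, to which we apply induction.

\begin{theorem}\label{thm:sparse}
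Suppose that the tower satisfies the conclusion of Lemma~\ref{lem:tree}, and let $H$ be the double cover of $G_{s,r}$.
If $S\subseteq V(H)$ and $H[S]$ is $K_{t,t}$-free, then $H[S]$ has at most $34s^2t|S|$ edges.
\end{theorem}

\begin{proof}
Vertices and edges of $H$ inherit the notation $v^J_X$, their labels, and their routes from $G_{s,r}$.
The {\em side} of a vertex of $H$ is its second coordinate.
We prove the following by induction on $h$:
If $I$ is an interval of height $h$ and $H[S]$ is $K_{t,t}$-free, then at most
$$
\bigl(1+(12s+21)h\bigr)\,t|S|
$$
edges of $H[S]$ have their label in $I$.
For $h=s$ this implies the theorem.

If $h=0$, the edges in question form vertex-disjoint complete bipartite graphs.
Each has a side with fewer than $t$ vertices, and the bound follows.

Let $h\geq1$ and let $J_1,\dots,J_r$ be the children of $I$.
From now on, an edge means an edge of $H[S]$ with label in $I$.
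Its {\em group} is the index $\ell$ such that its label lies in $J_\ell$.
Write $\Gamma:=\Gamma_I$ and $\Lambda:=\Gamma^4$, so that $\Theta_I=\Lambda^{2K+3}$.

For a level $X$, partition $S$ into {\em $X$-blocks} by putting $u$ and $v$ together if they are on the same side and $u^I_X=v^I_X$.
Later levels give finer partitions.
Routes are walks of length $2h+1$ in a graph of maximum degree at most $\Delta_I$, which gives the following.
\begin{quote}
$(*)$ Consider the edges whose label $i$ is such that $X$ is not later than $X_i$. These edges join each $X$-block to at most $\Gamma$ other $X$-blocks.
\end{quote}
Let $a_\ell(v)$ and $b_\ell(v)$ be the sizes of the $X_{J_\ell}^-$-block and of the $X_{J_\ell}^+$-block containing $v$.
For these two levels, $(*)$ applies to all edges of group at least $\ell$.
We remove the edges in four rounds and then apply induction to those that are left.

\medskip
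{\em Round 1.}
Remove each edge with label $i$, for any $i$, that has an end whose $X_i$-block has at least $t$ vertices.

Given $v$, let $i\in I$ be largest such that the $X_i$-block of $v$ has at least $t$ vertices, if there is such an $i$.
Every vertex joined to $v$ by an edge with label at most $i$ is adjacent to this whole block, so there are fewer than $t$ such vertices.
Hence at most $t|S|$ edges are removed.
By $(*)$, each vertex is now incident with at most $\Gamma t$ edges of each label, and so with at most $\Gamma^2t$ edges in total.

\medskip
{\em Round 2.}
Remove each remaining edge $uv$ such that, for some $\ell$ not exceeding its group, one of the ratios $a_\ell(u)/a_\ell(v)$ and $b_\ell(u)/b_\ell(v)$ lies outside $[1/\Lambda,\Lambda]$.

Fix one of the $2r$ levels involved, and a block $D$ of that level.
By $(*)$, the relevant edges from $D$ to blocks of size less than $|D|/\Lambda$ reach at most $\Gamma|D|/\Lambda$ vertices.
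So there are at most $\Gamma^3t|D|/\Lambda$ such edges.
In total, at most $2r\Gamma^3t|S|/\Lambda\leq t|S|$ edges are removed.

\medskip
{\em Round 3.}
Remove each remaining edge that has an end $v$ with $b_\ell(v)\leq t/\Lambda^2$ for some $\ell$ not exceeding its group.

Given $v$, take the least $\ell$ with $b_\ell(v)\leq t/\Lambda^2$, if there is one.
By $(*)$ and Round~2, the remaining edges at $v$ of group at least $\ell$ lead into at most $\Gamma$ blocks, each of size at most $t/\Lambda$.
Again, at most $t|S|$ edges are removed.

\medskip
{\em Round 4.}
Given $k_1,\dots,k_r\in\{1,\dots,K\}$, say that $v$ is {\em heavy at $\ell$} if $a_\ell(v)/b_\ell(v)\leq\Lambda^{2k_\ell}$, and {\em nearly heavy at $\ell$} if $a_\ell(v)/b_\ell(v)\leq\Lambda^{2k_\ell+2}$.
Let $T_\ell$ be the set of vertices that are nearly heavy at $\ell$ and not heavy at any smaller index.
We first choose the $k_\ell$ so that
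\begin{equation}\label{eq:T}
\sum_{\ell=1}^r|T_\ell|\leq 3|S|.
\end{equation}
As in the decompositions of Linial and Saks~\cite{LS93}, we take them independent and geometrically distributed, with $\mathbb{P}(k_\ell\geq j)=2^{1-j}$ for $1\leq j\leq K$.
Then
$$
\mathbb{P}(v\text{ is nearly heavy at }\ell)\leq 2\,\mathbb{P}(v\text{ is heavy at }\ell)+2^{1-K},
$$
and $2^{1-K}\leq 1/r$.
By independence, $\mathbb{P}(v\in T_\ell)$ is at most $1/r$ plus twice the probability that $\ell$ is the first index at which $v$ is heavy.
These bounds sum over $\ell$ to at most $3$, so some choice satisfies~\eqref{eq:T}. Fix it.

Now remove each remaining edge that has an end that is heavy at some $\ell$ not exceeding its group.
Let $E_\ell$ be the set of these edges for which $\ell$ is the least such index.
By Round~2, both ends of an edge of $E_\ell$ lie in $T_\ell$.
We claim that
\begin{equation}\label{eq:E}
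|E_\ell|\leq(4s+6)\,t|T_\ell|.
\end{equation}

Let $X:=X_{J_\ell}^-$ and $Y:=X_{J_\ell}^+$, and let $Z$ be the union of the routes in $Y\langle I\rangle$ of the edges of $E_\ell$.
An $X$-block contains at most $\Lambda^{2K+2}$ $Y$-blocks that meet $T_\ell$.
Each vertex of $Z$ has the form $v^J_Y$ with $v\in T_\ell$ and $J\subseteq I$, and it is determined by $J$ and the $Y$-block of $v$.
Prescribing $v^J_X$ leaves at most $2\Delta_I$ possibilities for the $X$-block of $v$.
Hence $Z$ has at most $2\Delta_I\Lambda^{2K+2}\leq\Theta_I$ vertices in each fiber, and so $Z$ is tree-like.

Let $F$ be a set witnessing this, and root every component of the forest $Z-F$.
For an end $v$ of an edge of $E_\ell$, define $W(v)\subseteq V(Z)$ as follows.
It contains the vertex of $F$ within distance $2s+1$ of $v^I_Y$ in $Z$, if there is one; there cannot be two.
If $v^I_Y\notin F$, it also contains $v^I_Y$ and its ancestors up to $2s+1$ steps above it.
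Thus $|W(v)|\leq 2s+3$.

The route of each edge $uv\in E_\ell$ contains a vertex $z\in W(u)\cap W(v)$: Take a vertex of $F$ if the route has one, and the vertex closest to the root otherwise.
Name the ends so that $z=u^J_Y$, where $J$ is the type of $z$.
We assign the edge to $z$, with {\em first end} $u$ and {\em second end} $v$.

Fix $z$ of type $J$, and let $U_z$ and $V_z$ be the sets of first and second ends of the edges assigned to $z$.
Let $v\in V_z$.
As $Z$ has girth greater than $r$, it contains only one path of length at most $2s+1$ from $v^I_Y$ to $z$.
This path includes the middle edge of the route, so all edges assigned to $z$ with second end $v$ have the same label $i$.
The path has a unique lift to $X_i$ starting at $v^I_{X_i}$.
Therefore $u^J_{X_i}$ is the same vertex $\tilde z$ for the first ends $u$ of all these edges.
Let $C_v$ be the set of vertices $u\in U_z$ on the side opposite to $v$ with $u^J_{X_i}=\tilde z$.
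Since $i\in J$, the vertex $v$ is adjacent to all of $C_v$.

The sets $C_v$ are parts of partitions of $U_z$ that refine one another, so any two of them are disjoint or nested.
No vertex belongs to $C_v$ for $t$ different vertices $v$ with $|C_v|\geq t$, as the smallest of these sets would give a $K_{t,t}$.
(A similar use of laminarity appears in~\cite{T26}.)
Hence the number of edges assigned to $z$ is at most
$$
\sum_{v\in V_z}|C_v|\leq t\,(|U_z|+|V_z|).
$$
Each vertex of $T_\ell$ lies in at most $2s+3$ sets $U_z$ and at most $2s+3$ sets $V_z$, which proves~\eqref{eq:E}.
By~\eqref{eq:T}, at most $(12s+18)t|S|$ edges are removed in this round.

\medskip
It remains to count the edges that survive all four rounds.
Suppose that a vertex $v$ is incident with surviving edges of two groups $\ell<\ell'$, and let $i\in J_\ell$ be the label of the first.
By Round~1, the $X_i$-block of $v$ has fewer than $t$ vertices, and so $a_{\ell+1}(v)<t$.
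The second edge survived Round~4, so $v$ is not heavy at $\ell+1$, and thus $b_{\ell+1}(v)<t/\Lambda^2$.
But then the second edge was removed in Round~3, a contradiction.

Hence the sets $S_\ell$ of ends of surviving edges of group $\ell$ are pairwise disjoint.
By induction applied to each pair $J_\ell$, $S_\ell$, at most $(1+(12s+21)(h-1))t|S|$ edges survive.
The four rounds removed at most $(12s+21)t|S|$ edges, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r=\Theta((\log n/\log\log n)^{1/(s+1)})$ so that the last level has at most $n$ vertices.
Fix a tower satisfying the conclusions of Theorem~\ref{thm:chi} and Lemma~\ref{lem:tree}, and let $G:=G_{s,r}$.
Then $G$ is triangle free and has properties~\ref{prop2} and~\ref{prop3}.
Theorem~\ref{thm:sparse} gives property~\ref{prop1} for the double cover.
If $G[S]$ is $K_{t,t}$-free, then so is its double cover, which has the same average degree.
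Thus property~\ref{prop1} holds for $G$ too.
\end{proof}

Unlike Burling graphs, tower graphs cannot be captured by a few orthogonal tree-decompositions.
As in~\cite{FJMTW18}, the {\em $d$-tree-width} of a graph is the least $w$ for which it has $d$ tree-decompositions such that any $d$ bags, one from each, have at most $w$ common vertices.

\begin{corollary}
For every $\epsilon>0$, some degree-bounded class of triangle-free graphs contains, for infinitely many $n$, an $n$-vertex graph whose $d$-tree-width is at least $\exp((\log n)^{1-\epsilon})$ for all $d\leq(\log n)^{1-\epsilon}$.
\end{corollary}

\begin{proof}
Every tree-decomposition of an $n$-vertex graph has a bag whose removal leaves components with at most $n/2$ vertices.
Recursing, we partition the vertices into at most $1+\log_2n$ classes so that every connected subgraph within a class lies in a bag.
Taking the common refinement of $d$ such partitions shows that a graph with $d$-tree-width $w$ has chromatic number at most $w(1+\log_2n)^d$.
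Now apply Theorem~\ref{thm:main} with $s>1/\epsilon$.
\end{proof}

\section{An upper bound}

The graphs of Theorem~\ref{thm:main} satisfy $\db(G)\leq136s^2$.
We now show that $\db(G)$ has to grow at least linearly with $s$, by proving the triangle-free case of Tomon's theorem with an explicit exponent.
The trade-off between size and maximum degree below follows Nguyen, Scott, and Seymour~\cite{NSStree}, and sampling to obtain unique neighbors is also used in~\cite{T26}.

Let $U$ and $Z$ be disjoint sets of vertices of a graph $G$, with $U$ non-empty.
Two vertices of $U$ {\em conflict} if they are equal, adjacent, or have two common neighbors in $Z$.
For an integer $j\geq0$ and reals $A,h>0$, call $(U,Z)$ a {\em $(j,A,h)$-system} if
\begin{itemize}
\item $Z$ is stable and $|Z|\leq h$;
\item every vertex of $U$ has exactly $j$ neighbors in $Z$, and
\item every vertex of $U$ conflicts with at most $|U|/(Ah)$ vertices of $U$.
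\end{itemize}
In such a system, a maximal set $S\subseteq U$ with no two distinct vertices in conflict has size at least $Ah\geq A|Z|$.
The graph $G[S\cup Z]$ is $C_4$-free and has $j|S|$ edges, so
\begin{equation}\label{eq:db}
\db(G)\geq\frac{2jA}{A+1}.
\end{equation}

\begin{lemma}\label{lem:step}
Let $j\geq0$, $\lambda\geq5\cdot4^{j+1}$, $A\geq\lambda^3$, and $b\geq1$ be integers, and let $(U,Z)$ be a $(j,A,h)$-system in a triangle-free graph.
Suppose that every subset of $U$ of size at least $(1-2/\lambda)(4A)^{-j}|U|$ induces a subgraph of maximum degree at least $Ab$.
Then there is a $(j+1,A/\lambda^2,h')$-system $(U',Z')$ with $h'\geq h$ and $|U'|\geq Abh/\lambda$.
\end{lemma}

\begin{proof}
Call a subset of $U$ {\em spread} if each vertex of $Z$ has at most $b$ neighbors in it.
We first show that every $P\subseteq U$ with $|P|\geq(1-2/\lambda)|U|$ contains a vertex $y$ and a spread set of $Ab$ neighbors of $y$.

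Suppose not. For $y\in P$, let $Q_y$ be a maximal spread subset of $N(y)\cap P$, so $|Q_y|<Ab$.
Say that $z\in Z$ is {\em full for $y$} if it has $b$ neighbors in $Q_y$.
At most $jA$ vertices are full for $y$, and none of them is adjacent to $y$, as there are no triangles.
Mark each vertex of $Z$ independently with probability $1/A$.
Let $P'$ consist of those $y\in P$ such that all neighbors of $y$ in $Z$ are marked and no vertex full for $y$ is marked.
Each $y$ lies in $P'$ with probability at least $A^{-j}(1-1/A)^{jA}\geq(4A)^{-j}$, so some outcome has $|P'|\geq(4A)^{-j}|P|$.
If $y,u\in P'$ are adjacent, then no neighbor of $u$ is full for $y$, and hence $u\in Q_y$ by maximality.
So $P'$ induces a subgraph of maximum degree less than $Ab$, a contradiction.

Let $\Phi:=Ab$.
Using the above repeatedly, choose a set $Y\subseteq U$ of $\lceil|U|/\lambda\rceil$ vertices and a spread set $Q_y\subseteq N(y)\cap U$ of size $\Phi$ for each $y\in Y$, with no vertex in more than $\Phi$ of these sets.
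This is possible because after $i$ choices we only need to avoid the $i$ chosen vertices and at most $i$ vertices that already lie in $\Phi$ sets.

Put $d:=|U|/(Ah)\geq1$ and $p:=h/|Y|$, so that $pd\leq\lambda/A\leq1/8$.
Independently, put each vertex of $Y$ in a set $Y'$ with probability $p$, and {\em keep} each vertex of $Z$ with probability $1/2$.
A pair $(y,u)$ with $y\in Y$ and $u\in Q_y$ is {\em good} if
\begin{enumerate}
\item $y\in Y'$, all neighbors of $u$ in $Z$ are kept, and no neighbor of $y$ in $Z$ is kept;
\item no vertex of $Y'\setminus\{y\}$ is adjacent to $y$ or $u$, and
\item there are at most $4\lambda b$ pairs $(y',u')$ with $y'\in Y'\setminus\{y\}$ and $u'\in Q_{y'}$ such that $u'$ conflicts with $u$.
\end{enumerate}
The first condition has probability $4^{-j}p$, since $y$ and $u$ have no common neighbor, and it is independent of the other two.
The second fails with probability at most $2pd\leq1/4$.
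The expected number of pairs in the third is at most $pd\Phi\leq\lambda b$, so it also fails with probability at most $1/4$.

Let $U'$ be the set of vertices $u$ in good pairs $(y,u)$.
Each $u\in U'$ determines its $y$, so $\mathbb{E}|U'|\geq4^{-j}\Phi h/2$.
As $\mathbb{E}|Y'|=h$, some outcome satisfies
$$
|U'|\geq4^{-j-1}\Phi h',\qquad\text{where } h':=h+|Y'|.
$$
In particular, $|U'|\geq Abh/\lambda$.
Let $Z'$ consist of the kept vertices of $Z$ and the vertices $y$ in good pairs $(y,u)$.
By the first two conditions, $Z'$ is stable and disjoint from $U'$, and every vertex of $U'$ has exactly $j+1$ neighbors in $Z'$.
Clearly $|Z'|\leq h'$.

Finally, let $(y,u)$ be good and suppose that $u'$ conflicts with $u$ in $(U',Z')$.
If $(y,u')$ is good, then $u'$ is not adjacent to $u$, so it equals $u$ or shares a neighbor in $Z$ with $u$.
Since $Q_y$ is spread, there are at most $jb+1$ such vertices.
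Otherwise, $u'$ already conflicts with $u$ in $(U,Z)$, and there are at most $4\lambda b$ such vertices by the third condition.
The total is at most
$$
5\lambda b=\frac{5\lambda\Phi}{A}\leq\frac{5\cdot4^{j+1}\lambda|U'|}{Ah'}\leq\frac{\lambda^2|U'|}{Ah'},
$$
as required.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $k\geq2$ be fixed and let $m:=\lfloor k/2\rfloor$.
Every triangle-free $n$-vertex graph $G$ with $\db(G)\leq k$ satisfies
$$
\chi(G)\leq\exp\Bigl(O\bigl((\log n)^{1-1/m}(\log\log n)^{1/m}\bigr)\Bigr).
$$
\end{theorem}

\begin{proof}
We may assume that $n$ is large.
Let $\lambda:=\lceil(\log n/\log\log n)^{1/m}\rceil$, and let $A_j:=\lambda^{2(m-j)+3}$ for $0\leq j\leq m+1$.
Choose a non-empty set $W\subseteq V(G)$ maximizing $|W|/(\Delta(G[W])+1)^{1/\lambda}$, and let $D:=\Delta(G[W])+1$.
Then $|W|\geq n^{1-1/\lambda}$, and every non-empty $P\subseteq W$ satisfies
\begin{equation}\label{eq:robust}
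\Delta(G[P])+1\geq(|P|/|W|)^\lambda D.
\end{equation}

Let $h_0:=|W|/(A_0D)$, so that $(U_0,Z_0):=(W,\emptyset)$ is a $(0,A_0,h_0)$-system.
Suppose that $j\leq m$ and we have a $(j,A_j,h_j)$-system $(U_j,Z_j)$ in $G[W]$ with $h_j\geq h_0$.
Put
$$
\nu_j:=(1-2/\lambda)(4A_j)^{-j}|U_j|/|W|,
$$
and let $\delta$ be the least value of $\Delta(G[P])$ over all $P\subseteq U_j$ with $|P|\geq\nu_j|W|$.
If $\delta<A_j$, then $\alpha(G)\geq\nu_j|W|/A_j$ and we stop.
Otherwise, apply Lemma~\ref{lem:step} in $G[W]$ with $b:=\lfloor\delta/A_j\rfloor$ to obtain the next system.
By~\eqref{eq:robust} we have $A_jb\geq(\delta+1)/4\geq\nu_j^\lambda D/4$, and therefore
$$
\frac{|U_{j+1}|}{|W|}\geq\frac{\nu_j^\lambda}{4\lambda A_0}.
$$
Since $\nu_0^\lambda=(1-2/\lambda)^\lambda\geq1/16$, it follows by induction that $\nu_j\geq\lambda^{-O(\lambda^{j-1})}$ for $1\leq j\leq m$, as long as the process runs.

If we never stop, we reach an $(m+1,\lambda,h_{m+1})$-system.
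By~\eqref{eq:db}, this gives $\db(G)\geq2(m+1)\lambda/(\lambda+1)>k$, a contradiction.
So we stop at some $j\leq m$, and
$$
\log\frac{n}{\alpha(G)}\leq\frac{\log n}{\lambda}+O(\lambda^{m-1}\log\lambda)=O\bigl((\log n)^{1-1/m}(\log\log n)^{1/m}\bigr).
$$
The same argument applies to every induced subgraph of $G$.
Repeatedly removing a largest stable set gives a coloring at the cost of a further factor $O(\log n)$, which the bound absorbs.
\end{proof}

In particular, the chromatic number is polylogarithmic for every fixed $k<4$, whereas it can be $\exp((\log n)^{1/2-o(1)})$ for $k=136$.
For larger $k$, take $s:=\lfloor\sqrt{k/136}\rfloor$ in Theorem~\ref{thm:main}.
Then $1/(s+1)<12/\sqrt{k}$, and together with Theorem~\ref{thm:upper} we obtain the following.

\begin{corollary}
Let $f_k(n)$ be the largest chromatic number of a triangle-free graph $G$ with at most $n$ vertices and $\db(G)\leq k$.
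For every $k\geq136$ and all sufficiently large $n$,
$$
\exp\bigl((\log n)^{1-12/\sqrt{k}}\bigr)\leq f_k(n)\leq\exp\bigl((\log n)^{1-1/k}\bigr).
$$
\end{corollary}

Thus the exponent of $\log n$ is less than $1$ for each $k$, and it tends to $1$ at a polynomial rate.
We have not determined this rate exactly.
The square root arises because Round~4 in the proof of Theorem~\ref{thm:sparse} costs $O(st)$ edges per vertex at each of the $s$ heights.
We expect that a more economical construction exists.

\begin{conjecture}
There is a constant $C$ such that $f_k(n)\geq\exp((\log n)^{1-C/k})$ for every $k\geq C$ and all sufficiently large $n$.
\end{conjecture}

\end{document}
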